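\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\title{Graphs with no 3-edge-cut are flow-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite abelian group. A graph is $A$-flow-connected if any nowhere-zero $A$-flow can be turned into
any other by changing the values on one cycle at a time, without ever creating a zero. Goel proved that graphs with
all degrees even are $A$-flow-connected when $|A|\ge4$, and he proved the analogue for integer $k$-flows when
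$k\ge4$. We obtain both conclusions, with the same optimal bound $4$, for every graph that has no edge-cut of size
$3$. This includes all $4$-edge-connected graphs. We also show that every graph is $A$-flow-connected when $|A|=8$ or
$|A|\ge12$; the previous bound was $|A|\ge3024$. Only six groups now remain for which it is undecided whether every
graph is $A$-flow-connected. The proofs carry out the exchanges of the matroid partition algorithm by changes of
the flow along cycles.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper extends Goel's theorem \cite{Goel} on the reconfiguration of nowhere-zero flows from graphs with even
degrees to all graphs without an edge-cut of size $3$. For all but finitely many groups, it removes the hypothesis
on the graph altogether.

Graphs are finite and may have loops and parallel edges. Let $A$ be a finite abelian group. A \emph{step} with
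\emph{value} $t$ sends $t$ additional units of flow around one cycle. Following Esperet, Hendrey, Lagoutte, Marseloo,
Norin and Steiner \cite{EHLMNS}, let $\cF(G,A)$ be the graph on the nowhere-zero $A$-flows of $G$ whose edges are the
steps. Define $\cF(G,k)$ likewise on the \emph{$k$-flows}, the integer flows with all absolute values in
$\{1,\dots,k-1\}$. We call $G$ \emph{$A$-flow-connected} or \emph{$k$-flow-connected} if the corresponding graph is
connected or empty. A \emph{$j$-cut} is the set of edges leaving a set of vertices, when there are exactly $j$ such
edges.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with no $3$-cut.
\begin{itemize}
\item[(a)] If $A$ is a finite abelian group with $|A|\ge4$, then $G$ is $A$-flow-connected.
\item[(b)] If $k\ge4$, then $G$ is $k$-flow-connected.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:all}
Let $G$ be any graph.
\begin{itemize}
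\item[(a)] If $A$ is a finite abelian group with $|A|=8$ or $|A|\ge12$, then $G$ is $A$-flow-connected.
\item[(b)] If $k\ge12$, then any two $k$-flows of $G$ are joined by a path in $\cF(G,k+2)$.
\end{itemize}
\end{theorem}

When all degrees are even, all cuts have even size. So Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{Goel},
which settled a conjecture of Cranston, Li, Su, Wang and Xu \cite{CLSWX}. The table lists the earlier bounds.

\begin{center}\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.59\textwidth}>{\raggedright\arraybackslash}p{0.36\textwidth}@{}}
\toprule
Earlier results & This paper\\
\midrule
Even degrees: all $|A|\ge4$ and all $k\ge4$ \cite{Goel}.\newline
$4$-edge-connected graphs: $|A|\ge5{,}251{,}339$ \cite{CLSWX}, and the results in the next row.
& No $3$-cut: all $|A|\ge4$ and all $k\ge4$ (Theorem~\ref{thm:main}).\\
\addlinespace
All graphs: $\Z_2^8$ and $|A|\ge1.15\times10^{694}$ \cite{EHLMNS}; $|A|\ge3024$, some smaller groups such as
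$\Z_{55}$, and some $k$ such as $729$ (Goel, see \cite[Section~1]{Goel}).
& All graphs: $|A|=8$ and all $|A|\ge12$ (Theorem~\ref{thm:all}).\\
\bottomrule
\end{tabular}
\end{center}

Goel's results on general graphs are quoted from \cite{Goel}. We have not seen the two manuscripts that contain them,
so some individual groups in Theorem~\ref{thm:all} may be covered there. The same caveat applies to the expanded
version of \cite{Goel}, which is said to treat graphs with few vertices of odd degree. For planar graphs,
\cite{EHLMNS} covers all $|A|\ge7$ and all $k\ge7$.

Theorem~\ref{thm:main} is sharp in two respects. It fails for $\Z_3$ and for $k=3$, already for six parallel edges
\cite[Theorem~2.1]{CLSWX}. Once $3$-cuts are allowed, it fails for $\Z_4$ and $\Z_5$ and for $k=4$ and $k=5$
\cite[Sections~2 and~3]{EHLMNS}. It then also fails for $\Z_2^2$: the twelve flows of $K_{3,3}$ are its proper
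$3$-edge-colorings, and a step only permutes the colors. So the question whether every graph is $A$-flow-connected is
now answered except for
\[
\Z_6,\quad \Z_7,\quad \Z_9,\quad \Z_3^2,\quad \Z_{10},\quad \Z_{11}.
\]
We do not settle these six cases, and we do not know whether $k+2$ can be replaced by $k$ in
Theorem~\ref{thm:all}~(b).

\paragraph{Outline of the proof.}
Jaeger \cite{Jaeger} constructs a nowhere-zero $\Z_2^m$-flow by partitioning the edges into $m$ sets whose
complements are connected. The $i$-th coordinate keeps the $i$-th set non-zero. Two sets suffice in a
$4$-edge-connected graph and three in a $3$-edge-connected graph. An arbitrary flow also gives a partition, though
its parts may contain cuts. Our main observation is that the moves of Edmonds' partition algorithm \cite{Edmonds} can
be followed by steps of the flow, so every flow can be brought to Jaeger's form. A theorem of Wdowinski \cite{W} then
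connects the different partitions. Section~\ref{sec:part} treats the partitions. Section~\ref{sec:ladder} treats the
flows, using a structure on the group that we call a ladder.

A chain of subgroups gives a ladder. For groups with too few subgroups, Section~\ref{sec:cyclic} allows fractional
values, finds a ladder in the enlarged group, and rounds. This develops an idea of Jaeger, Linial, Payan and Tarsi
\cite{JLPT}: if a spanning tree is kept well away from zero, the other edges can be corrected by a small flow. The
group $\Z_5$ needs an additional count (Section~\ref{sec:five}). There we also split off edges and contract
subgraphs, as is done in \cite{CLSWX,Goel}. Section~\ref{sec:int} passes to integer flows by the method of
\cite[Section~7]{Goel}.

\section{Definitions and results}\label{sec:def}

\paragraph{Flows.} Every edge has a reference direction, and its value in the opposite direction is the negative of
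its value. A \emph{circulation} is a map from $E=E(G)$ to an abelian group that satisfies conservation at every
vertex. A \emph{flow} is a circulation without zeros. For a directed cycle or path $Q$, the map $\chi_Q$ is $1$ on the
edges traversed forwards, $-1$ on those traversed backwards, and $0$ elsewhere. A step replaces a map $f$ by
$f+t\chi_Q$, where $Q$ is a directed cycle. Reversing $Q$ changes the sign of $t$, so we usually name only one of
the values $\pm t$. We use three standard facts.
\begin{itemize}
\item[(F1)] An integer circulation $\zeta$ is a sum of maps $\chi_Q$ of cycles such that every partial sum lies
between $0$ and $\zeta$ on every edge. In particular, if $|\zeta|\le1$, then steps with value $t$ lead from $f$ to
$f+t\zeta$ through maps that agree on each edge with $f$ or with $f+t\zeta$. We call this a \emph{multi-step}.
\item[(F2)] Every $\Z_k$-circulation is the residue of an integer circulation with absolute values at most $k-1$
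(Tutte \cite{Tutte}; see \cite[Theorem~2.3]{EHLMNS}).
\item[(F3)] A graph with no $1$-cut and no $3$-cut has a $\Z_4$-flow (Jaeger \cite{Jaeger}).
\end{itemize}

\paragraph{Ranks.} For $X\subseteq E$, let $\nu(X)$ be the number of components of $G-X$ minus that of $G$, and put
$r(X)=|X|-\nu(X)$. These are the nullity and rank functions of the bond matroid of $G$. The words \emph{independent},
\emph{circuit} and \emph{span} refer to this matroid. Thus $X$ spans an edge $e\notin X$ exactly when $e$ lies on no
cycle of $G-X$. For $m\ge2$ we consider the condition
\[
|X|<m\,r(X)\quad\text{for every non-empty }X\subseteq E.\tag{S$_m$}
\]
A graph with one vertex counts as $\lambda$-edge-connected for all $\lambda$.

\begin{lemma}[edge-connectivity]\label{lem:conn}
A $4$-edge-connected graph satisfies \textup{(S$_2$)}, and a $3$-edge-connected graph satisfies \textup{(S$_3$)}.
\end{lemma}
\begin{proof}
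Let $G$ be $\lambda$-edge-connected and $X\neq\emptyset$. If $\nu(X)\ge1$, each of the $\nu(X)+1$ components of $G-X$
is left by at least $\lambda$ edges of $X$. So $|X|>\lambda\nu(X)/2$, which is also true if $\nu(X)=0$. Hence
$r(X)>(1-2/\lambda)|X|$.
\end{proof}

\begin{lemma}[small cuts]\label{lem:cuts}
Let $S=-S$ be a set of non-zero elements of an abelian group, and fix a set of permitted step values. Consider the
statement that any two $S$-valued circulations are joined by permitted steps through $S$-valued circulations. Among
graphs without isolated vertices, a counterexample with the fewest edges is $3$-edge-connected. Within the class of
graphs with no $3$-cut, such a counterexample is $4$-edge-connected.
\end{lemma}
\begin{proof}
Components can be treated separately, and a graph with a bridge has no $S$-valued circulation. If $\{e,e'\}$ is a
$2$-cut, then every circulation of $G/e$ extends uniquely to $G$, with the same value on $e$ and $e'$ up to sign. So
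the $S$-valued circulations of the two graphs correspond, and a step of $G/e$ becomes a multi-step of $G$. Finally,
every cut of $G/e$ is a cut of $G$.
\end{proof}

The two main theorems will follow from the next four.

\begin{theorem}\label{thm:chain}
If $|A|$ is a product of $m\ge2$ primes, not necessarily distinct, and $G$ satisfies \textup{(S$_m$)}, then $G$ is
$A$-flow-connected.
\end{theorem}

\begin{theorem}\label{thm:cyclic}
If $k\ge6$ and $G$ satisfies \textup{(S$_2$)}, then any two $\Z_k$-flows of $G$ are joined by steps with values $1$
and $2$. If $k\ge12$ and $G$ satisfies \textup{(S$_3$)}, they are joined by steps with values $1$, $2$ and $4$.
\end{theorem}

\begin{theorem}\label{thm:square}
If $p\ge5$ is prime and $G$ satisfies \textup{(S$_3$)}, then $G$ is $\Z_p^2$-flow-connected.
\end{theorem}

\begin{theorem}\label{thm:five}
Every graph with no $3$-cut is $\Z_5$-flow-connected.
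\end{theorem}

\section{Partitions of the edge set}\label{sec:part}

This section contains the matroid theory that we need. A \emph{partition} is an ordered partition $W=(W_1,\dots,W_m)$
of $E$, with empty parts allowed. Put $\nu(W)=\sum_i\nu(W_i)$, and call $W$ \emph{optimal} if $\nu(W)$ is as small as
possible. A \emph{shift} moves an edge $e$ into a part $W_j$ such that $e$ lies on a cycle of $G-W_j$.

The first lemma is a form of the matroid partition theorem \cite{Edmonds}.

\begin{lemma}[reaching an optimal partition]\label{lem:opt}
Shifts lead from any partition to an optimal one. An optimal partition $W$ satisfies
$\nu(W)=\max_{X\subseteq E}(|X|-m\,r(X))$.
\end{lemma}
\begin{proof}
For all $W$ and $X$ we have $\nu(W)\ge\sum_i\nu(W_i\cap X)\ge|X|-m\,r(X)$. So it suffices to reach a partition for
which some $X$ gives equality. A shift never increases $\nu(W)$, and it decreases $\nu(W)$ if the moved edge lay in a
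circuit contained in its old part. Choose a reachable $W$ with $\nu(W)$ least, and let $X$ consist of the edges that
no sequence of shifts from $W$ ever moves. No such sequence moves an edge out of a circuit contained in its part.
Hence $X$ contains all circuits contained in parts of $W$, and $\nu(W_j)=\nu(W_j\cap X)$.

Let $x\in X\setminus W_j$. As $x$ can never be moved, the $j$-th part spans $x$ in every partition reachable from $W$.
Take a circuit $K$ with $x\in K\subseteq W_j+x$. Suppose that some sequence moves an edge of $K$. Let $y$ be the first
such edge, and let $W_j'$ be the $j$-th part just before $y$ leaves it. Then $W'_j-y$ spans $x$, so it spans $K-y$,
and hence $y$. Thus $y$ was moved out of a circuit contained in $W_j'$, a contradiction. Therefore $K\subseteq X$.
It follows that $r(W_j\cap X)=r(X)$ for all $j$, and $\nu(W)=|X|-m\,r(X)$.
\end{proof}

In particular, under (S$_m$) the optimal partitions are the partitions into independent sets. The next lemma is a
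special case of Wdowinski's reconfiguration version of the topological Hall theorem \cite[Theorem~2.2]{W}. For
completeness we give a short homological proof.

\begin{lemma}[joining optimal partitions]\label{lem:hall}
If $G$ satisfies \textup{(S$_m$)}, any two optimal partitions are joined by shifts.
\end{lemma}
\begin{proof}
Take the direct sum of $m$ copies of the bond matroid, on $E\times\{1,\dots,m\}$. Optimal partitions correspond to
\emph{transversals}, that is, independent sets with exactly one element over each edge. We use formal sums of
independent sets modulo $2$; the boundary $\partial$ of a set is the sum of its subsets with one element fewer. In a
matroid of rank $\rho$, a sum of sets of a fixed size less than $\rho$ is a boundary if its own boundary is zero
\cite{Bjorner}.

Let $S\ne S'$ be transversals, and let $S_I,S'_I$ be their parts over $I\subseteq E$. Starting with
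$\gamma_\emptyset=0$, we construct sums $\gamma_I$ of independent sets of size $|I|+1$ over $I$ such that
\[
\partial\gamma_I=S_I+S'_I+\sum_{e\in I}\gamma_{I-e}.
\]
By induction, the right side has boundary zero. Its sets have size $|I|<m\,r(I)$, and $m\,r(I)$ is the rank of the
matroid over $I$. So $\gamma_I$ exists.

Each set of $\gamma_E$ contains either no transversal or exactly two, and these two differ by a shift in either
direction. So $\partial\gamma_E$ contains an even number of the transversals reachable from $S$. The only
transversals in $\partial\gamma_E$ are $S$ and $S'$. Hence $S'$ is reachable from $S$.
\end{proof}

The last lemma will let us remove a set $L$ of edges with inconvenient values.

\begin{lemma}[a cycle through $L$]\label{lem:escape}
Let $G$ satisfy \textup{(S$_m$)}, let $\emptyset\ne L\subseteq E$, and let $W$ be an optimal partition for the graph
$G-L$. Let $U_1,\dots,U_{m-1}$ be disjoint sets, each contained in a part of $W$. Then some cycle of $G$ meets $L$ and
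avoids one of the $U_i$.
\end{lemma}
\begin{proof}
The rank function for $G-L$ is $r'(X)=r(X\cup L)-r(L)$; let $\nu'$ be its nullity. For $X\subseteq E\setminus L$,
\[
|X|-m\,r'(X)=\bigl(|X\cup L|-m\,r(X\cup L)\bigr)+m\,r(L)-|L|<(m-1)\,r(L).
\]
So $\sum_i\nu'(U_i)\le\nu'(W)<(m-1)r(L)$ by Lemma~\ref{lem:opt}. If $U_i$ spans $L$, then
$\nu'(U_i)=|U_i|-r(U_i)+r(L)\ge r(L)$. Hence some $U_i$ fails to span some edge of $L$.
\end{proof}

\section{Ladders: following shifts by steps}\label{sec:ladder}

This section shows that shifts can be carried out by steps, and it proves Theorem~\ref{thm:chain}.

\begin{definition}
Let $t_1,\dots,t_m$ generate a finite abelian group $\Gamma$, and let $N=-N\subseteq\Gamma$. Put
\[
B_0=\{0\},\qquad B_i=\gen{t_1,\dots,t_i},\qquad M_i=\Gamma\setminus(N+B_{i-1}),\qquad M=M_1 .
\]
We call $(N;t_1,\dots,t_m)$ a \emph{ladder} if the following hold.
\begin{itemize}
\item[(L1)] Within each coset of $B_i$, the cosets of $B_{i-1}$ contained in $M_i$ form a non-empty interval in the
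cyclic order given by adding $t_i$. The interval may consist of all of them.
\item[(L2)] If $i<j$ and $z\in M_i\setminus M_j$, then $z\pm t_j\in M_i$.
\end{itemize}
\end{definition}

Note that $M_1\supseteq\dots\supseteq M_m$, and that $M_i$ is a union of cosets of $B_{i-1}$. Fix a ladder. An
\emph{$M$-map} is any map $E\to M$; conservation is not required. Two $M$-maps are \emph{$M$-joined} if steps with
values $t_1,\dots,t_m$ lead from one to the other through $M$-maps. A map \emph{fits} a partition $W$ if its values
on $W_i$ are in $M_i$ for every $i$.

Given $W$, define $R_1,\dots,R_m$ in turn: $R_i$ is the set of edges $e\in W_i$ that lie on no cycle avoiding
$(W_i-e)\cup R_{<i}$, where $R_{<i}=R_1\cup\dots\cup R_{i-1}$. The edges of these sets are \emph{rigid}. If all parts
are independent, no edge is rigid.

\begin{lemma}[preparing a step]\label{lem:prep}
Let $f$ fit $W$, let $1\le j\le m$, and let $\chi\colon E\to\{0,1,-1\}$. Suppose that $f(e)\notin M_j$ for every
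$e\in R_{<j}$ with $\chi(e)\ne0$. Then $f$ is $M$-joined to a map $f'$ that fits $W$, such that $f'\equiv f$ modulo
$B_{j-1}$ and $f'+t_j\chi$ has values in $M_i$ on $W_i$ for all $i\ne j$.
\end{lemma}
\begin{proof}
For $i>j$ the last condition is automatic, since $t_j\in B_{i-1}$. We use induction on $j$; for $j=1$ take $f'=f$.

Let $i<j$ and $e\in W_i\setminus R_i$, and let $f$ denote the current map. There is $z\in M_i\cap(f(e)+B_i)$ with
$z+t_j\chi(e)\in M_i$. Indeed, if $f(e)\notin M_j$, then $z=f(e)$ works by (L2). Otherwise
$f(e)+B_i\subseteq M_j\subseteq M_i$, and the coset $f(e)+t_j\chi(e)+B_i$ meets $M_i$ by (L1).

Take a cycle $Q$ through $e$ that avoids $(W_i-e)\cup R_{<i}$. By (L1), repeated addition of $t_i$ or of $-t_i$ takes
$f(e)$ into $z+B_{i-1}$ without leaving $M_i$. Make these additions by steps along $Q$, preparing each step by the
induction hypothesis for $i$. After each step the map fits $W$. In total, all values change by elements of $B_i$, and
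those on $W_i-e$ change by elements of $B_{i-1}$.

Treat in this way all edges of $W_i\setminus R_i$, for $i=j-1,\dots,1$ in this order, and let $f'$ be the result. Once
an edge of $W_i$ has been treated, its value changes only by elements of $B_{i-1}$, so it keeps the required property.
An edge of $R_i$ with $i<j$ and $\chi(e)\ne0$ still has its value in $M_i\setminus M_j$, and (L2) applies to it.
\end{proof}

Fix an $M$-map $f$. Consider all pairs $(g,W)$ such that $g$ is $M$-joined to $f$ and fits $W$; one such pair has
$g=f$ and $W_1=E$. Call a pair \emph{extremal} if $(|R_1|,\dots,|R_m|)$ is lexicographically least.

\begin{lemma}[following a shift]\label{lem:follow}
Let $(g,W)$ be extremal.
\begin{itemize}
\item[(a)] For every $j$, the values of $g$ on $R_{<j}$ are outside $M_j$.
\item[(b)] If $W'$ arises from $W$ by a shift, then $(g',W')$ is extremal for some $g'$.
\end{itemize}
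\end{lemma}
\begin{proof}
The set $R_i$ depends only on $W_i$ and $R_{<i}$. If $R_{<i}$ stays fixed, removing an edge from $W_i$ creates no new
rigid edge in $W_i$. So if $e\in R_i$ had its value in $M_j$ for some $j>i$, moving $e$ to $W_j$ would give a
lexicographically smaller pair. This proves (a).

For (b), let the shift move $e$ into $W_j$, and let $Q$ be a cycle through $e$ that avoids $W_j$. By (a) and
Lemma~\ref{lem:prep}, we can prepare and make a step with value $t_j$ along $Q$. The result fits $W$, so it again forms
an extremal pair with $W$, and we can repeat this indefinitely. The value of each edge of $Q$ then visits all cosets
of $B_{j-1}$ in a coset of $B_j$. By (L1) it lies in $M_j$ at some time. This has two consequences. First, $Q$ avoids
$R_{<j}$, by (a). Second, at some time we have a map $g'$ that fits $W'$.

Let $R'_i$ be the sets of rigid edges of $W'$. It remains to show that $R'_i\subseteq R_i$ whenever
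$R'_{<i}=R_{<i}$. For $i\ne j$ this is the observation at the start of the proof. For $i=j$, the cycle $Q$ shows that
$e\notin R'_j$. An edge $y\in W_j\setminus R_j$ lies on a cycle $Q_y$ that avoids $(W_j-y)\cup R_{<j}$. If $e$ is on
$Q_y$, then the symmetric difference of $Q_y$ and $Q$ contains a cycle through $y$ that avoids $e$ as well. So
$y\notin R'_j$.
\end{proof}

\begin{proposition}[the ladder argument]\label{prop:ladder}
Let $f$ be an $M$-map of a graph $G$.
\begin{itemize}
\item[(a)] There is an extremal pair $(g,W)$ with $W$ optimal.
\item[(b)] If $G$ satisfies \textup{(S$_m$)}, then $f$ is $M$-joined to every $M$-map $h$ for which $h-f$ is a
circulation.
\end{itemize}
\end{proposition}
\begin{proof}
Part (a) follows from Lemmas~\ref{lem:opt} and~\ref{lem:follow}~(b). For (b), apply (a) to $f$ and to $h$, and then use
Lemmas~\ref{lem:hall} and~\ref{lem:follow}~(b). We may thus assume that $f$ and $h$ fit the same partition $W$ into
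independent sets. No edge is rigid, so Lemma~\ref{lem:prep} is always available.

Suppose that $f\equiv h$ modulo $B_j$, as is the case for $j=m$. Choose a maximal forest $K$ of $G$ that avoids $W_j$.
For each $e\notin K$ in turn, make prepared steps with value $\pm t_j$ along the cycle in $K+e$ until
$f(e)\equiv h(e)$ modulo $B_{j-1}$. If $e\in W_j$, (L1) lets us keep its value in $M_j$. No other edge outside $K$
changes modulo $B_{j-1}$. In the end, $h-f$ is a circulation that vanishes modulo $B_{j-1}$ outside a forest, and
therefore everywhere. Doing this for $j=m,\dots,1$ turns $f$ into $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Take a composition series $\{0\}=B_0<\dots<B_m=A$, elements $t_i\in B_i\setminus B_{i-1}$, and $N=\{0\}$. Then
$M_i=A\setminus B_{i-1}$. Condition (L1) holds because at most one coset of $B_{i-1}$ is excluded. Condition (L2)
holds because $z\in B_{j-1}$ implies $z\pm t_j\notin B_{j-1}$. The $M$-valued circulations are the $A$-flows, so
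Proposition~\ref{prop:ladder}~(b) applies.
\end{proof}

For $A=\Z_4$ this proof uses only the step values $t_1=2$ and $t_2=1$.

\section{Fractional values: proofs of Theorems~\ref{thm:cyclic} and~\ref{thm:square}}\label{sec:cyclic}

This section builds ladders by adjoining a quarter of a group element. Fix a non-zero $a\in A$, and let
\[
\Gamma=(A\times\Z)/\gen{(a,-4)},\qquad \eps=(0,1).
\]
Then $A$ is a subgroup of $\Gamma$, we have $4\eps=a$, and $\Gamma/A\cong\Z_4$ is generated by $\eps$. Write
$N_c=\{j\eps:|j|\le c\}$. A \emph{relaxed flow} is a $\Gamma$-circulation with no value in $N_3$. Since
$N_3\cap A=\{0\}$, every $A$-flow is a relaxed flow.

\begin{lemma}[rounding]\label{lem:round}
Let $T\subseteq A$. If two $A$-flows are joined through relaxed flows by steps with values in $T\cup\{\eps\}$, then
they are joined through $A$-flows by steps with values in $T\cup\{a\}$.
\end{lemma}
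\begin{proof}
Let $f$ be a relaxed flow. By (F2), applied to $f$ modulo $A$, there is an integer circulation $\eta$ with
$|\eta|\le3$ such that $f-\eta\eps$ has values in $A$. We call $f-\eta\eps$ a \emph{rounding} of $f$. It is an
$A$-flow, because $f$ avoids $N_3$. The only rounding of an $A$-flow is that flow itself.

If $f-\eta\eps$ and $f-\eta'\eps$ are $A$-flows and $|\eta-\eta'|\le7$, then $\eta-\eta'=4\zeta$ with $|\zeta|\le1$.
So these flows are equal or differ by a multi-step with value $a$. This applies to any two roundings of $f$.

Now let $f$ and $f'=f+t\chi_Q$ be relaxed flows, and let $f-\eta\eps$ be a rounding of $f$. If $t\in A$, then
$f'-\eta\eps$ is a rounding of $f'$, and the two differ by a step with value $t$. If $t=\eps$, then
$f-\eta\eps=f'-(\eta+\chi_Q)\eps$ and $|\eta+\chi_Q|\le4$. So the previous paragraph, applied to $f'$, joins
$f-\eta\eps$ to any rounding of $f'$.
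\end{proof}

\begin{lemma}[a ladder with a fractional step]\label{lem:frac}
Let a finite abelian group be generated by $\eps$ and an element $\sigma$ of order $2^s$, where $s\ge1$. Suppose that
$\gen\sigma$ has index $n\ge2c+2$. Then $(N_c;\,2^{s-1}\sigma,\dots,2\sigma,\sigma,\eps)$ is a ladder with $m=s+1$.
Moreover, $N_c\pm t_j\subseteq M$ for $j\le s$.
\end{lemma}
\begin{proof}
The elements $h\eps$ with $|h|\le c$ lie in different cosets of $B_s=\gen\sigma$. So for $|h|\le c$ and $b\in B_s$,
we have $h\eps+b\in M_i$ exactly when $b\notin B_{i-1}$. This gives the last statement.

For $i\le s$, a coset of $B_i$ consists of two cosets of $B_{i-1}$, and at most one of them meets $N_c$. The set
$M_{s+1}$ is the union of the cosets $h\eps+B_s$ with $c<h<n-c$. This proves (L1).

For (L2), write $z=h\eps+b$ with $|h|\le c$ and $b\in B_{j-1}\setminus B_{i-1}$. If $j\le s$, then
$b\pm t_j\notin B_{j-1}$, so $z\pm t_j\in M_j\subseteq M_i$. If $j=s+1$, then $(h\pm1)\eps+b$ is in $M_i$ when
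$|h\pm1|\le c$, and in $M_{s+1}\subseteq M_i$ otherwise.
\end{proof}

In the next two proofs, \emph{linked} means joined through relaxed flows by steps with value $\eps$ or with a
permitted value in $A$. The set $N$ will be $N_5$ or $N_4$, so the values of an $A$-flow lie in $M\cup\{a,-a\}$. For a
relaxed flow $f$, let $L(f)$ be the set of edges whose value is not in $M$.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $A=\Z_k$. For the first statement put $s=1$, $a=2$ and $\sigma=1-2\eps$. For the second put $s=2$, $a=4$ and
$\sigma=1-\eps$. In both cases $\sigma$ has order $2^s$, the elements $\sigma$ and $\eps$ generate $\Gamma$, and
$\gen\sigma$ has index $4k/2^s\ge12$. Use the ladder of Lemma~\ref{lem:frac} with $c=5$; the graph $G$ satisfies
(S$_m$) for $m=s+1$. The permitted values in $A$ are $1$ and $2$.

We first make an observation.
\begin{itemize}
\item[$(\ast)$] If $f$ is a relaxed flow and $f'=f+t_j\chi_Q$ has values in $M$ on $Q$, then $f$ and $f'$ are linked.
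\end{itemize}
This is clear for $t_j=\eps$. Otherwise $t_j=u-h\eps$ with $u,h\in\{1,2\}$. Make one step with value $u$ and then $h$
steps with value $-\eps$. The intermediate values on $Q$ lie in $M+N_2$, which avoids $N_3$.

Let $f$ be a relaxed flow with values in $M\cup\{\pm a\}$, and suppose that $L=L(f)\ne\emptyset$. Apply
Proposition~\ref{prop:ladder}~(a) to the restriction of $f$ to $G-L$, keeping the values on $L$ fixed. We obtain an
extremal pair $(g,W)$ with $W$ optimal for $G-L$. By Lemma~\ref{lem:escape}, some cycle $Q$ of $G$ meets $L$ and avoids
a part $W_j$ with $j\le s$.

By Lemma~\ref{lem:follow}~(a), we can apply Lemma~\ref{lem:prep} in $G-L$, with $\chi$ the restriction of $\chi_Q$.
After this preparation, the step with value $t_j$ along $Q$ gives values in $M$ on $Q-L$. It also gives values in $M$
on $Q\cap L$, because $\pm a\in N_5$ and $N_5\pm t_j\subseteq M$. By $(\ast)$, we have linked $f$ to a relaxed flow
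with values in $M\cup\{\pm a\}$ and a smaller set $L$.

Thus every $A$-flow is linked to an $M$-valued circulation. Any two of the latter are linked, by
Proposition~\ref{prop:ladder}~(b) and $(\ast)$. Lemma~\ref{lem:round} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $A=\gen x\oplus\gen y$ with $x$ and $y$ of order $p$, and permit all step values in $A$. Put $a=2y$ and
$\sigma=y-2\eps$. Then $\Gamma=\gen x\oplus\Gamma_0$, where $\Gamma_0=\gen{\sigma,\eps}$ has order $4p$ and $\sigma$
has order $2$. Since $2p\ge10$, Lemma~\ref{lem:frac} shows that $(N_4;\sigma,\eps)$ is a ladder in $\Gamma_0$.

It follows that $(N_4;x,\sigma,\eps)$ is a ladder in $\Gamma$. The conditions for $i\ge2$ are inherited from
$\Gamma_0$. For $i=1$, (L1) holds because a coset of $\gen x$ contains at most one element of $N_4$. For (L2), an
element with non-zero $\gen x$-component keeps that component when $\pm\sigma$ or $\pm\eps$ is added, and every other
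element of $M_1$ lies in $M_2$.

A step with value $\sigma$ that starts and ends with values in $M$ on its cycle can be made as three steps with
values $-\eps,y,-\eps$ through relaxed flows. So, as in the previous proof, it suffices to reduce a non-empty set
$L=L(f)$ on which all values are $\pm a$.

Apply Proposition~\ref{prop:ladder}~(a) in $G-L$ to obtain $(g,W)$. Let $U_1$ be the set of edges of $W_1$ on which
$g$ has $\gen x$-component $\pm x$, and let $U_2=W_1\setminus U_1$. By Lemma~\ref{lem:escape}, some cycle $Q$ meets $L$
and avoids $U_i$ for some $i\in\{1,2\}$. Make the step with value $ix$ along $Q$. Since $p\ge5$, every edge of $Q$ in
$W_1\cup L$ now has a non-zero $\gen x$-component, so its value is in $M$. The values on $W_2\cup W_3$ stay in $M_2$.
Hence $L$ has become smaller.
\end{proof}

\section{The group $\Z_5$}\label{sec:five}

This section proves Theorem~\ref{thm:five}. Take $A=\Z_5$ and $a=2$, and identify $\Gamma$ with $\Z_{20}$ so that
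$\eps=1$. Then $A=\{0,\pm4,\pm8\}$, and a relaxed flow is a circulation with values in $\{4,\dots,16\}$. Here
\emph{linked} means joined through relaxed flows by steps with values $1$ and $8$. By Lemma~\ref{lem:frac},
$(N_4;10,1)$ is a ladder, with
\[
M=\{5,\dots,15\},\qquad M_2=\{5,15\}=\{\pm5\}.
\]
We shall use the following sequences, whose increments are $1,8,1$:
\begin{equation}\label{eq:turn}
4,5,13,14;\qquad 5,6,14,15;\qquad 6,7,15,16;\qquad 15,16,4,5 .
\end{equation}
They show that a step with value $10$ gives a linked flow whenever all values along the directed cycle are in
$\{4,5,6,15\}$. This includes every such step that starts and ends in $M$.

By Lemma~\ref{lem:round}, it is enough to prove that any two relaxed flows of a graph with no $3$-cut are linked.
\emph{For the rest of this section, $G$ is a counterexample with the fewest edges and no isolated vertex.} It is
$4$-edge-connected by Lemma~\ref{lem:cuts}. It has no loop, since the value on a loop can be changed freely by steps
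with value $1$. Every graph with no $1$-cut and no $3$-cut has an $M$-valued circulation, namely $5$ times the flow
of (F3). By Lemma~\ref{lem:conn} and Proposition~\ref{prop:ladder}~(b), all $M$-valued circulations of $G$ are
linked. Call a relaxed flow \emph{central} if it is linked to them. We must show that every relaxed flow is central.

\begin{lemma}[a cycle through a vertex of degree $4$]\label{lem:four}
Let $f$ be a relaxed flow, and let $Q$ be a cycle on which all values are $\pm4$. If $Q$ contains a vertex $v$ of
degree $4$, then $f$ is central.
\end{lemma}
\begin{proof}
Let the edges at $v$ be $e_i=vu_i$ for $i=1,\dots,4$. For each of the three ways to pair these edges, form a graph
$G'$ by deleting $v$ and replacing each pair $e_i,e_j$ by an edge $u_iu_j$. Call the pairing \emph{admissible} if $G'$
has no $1$-cut and no $3$-cut.

At least two pairings are admissible. This is a case of Zhang's splitting lemma \cite{Zhang}, and we check it
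directly. Write $d(Y)$ for the number of edges of $G$ that leave $Y$. The cut of $G'$ given by $Y\subseteq V(G)-v$ has
size $d(Y)$ or $d(Y+v)$, unless $\{i:u_i\in Y\}$ is one of the two pairs; then it has size $d(Y)-2$. If two pairings
are inadmissible, we can therefore number the edges so that there are sets $Y,Z$ with $d(Y)=d(Z)=5$,
$\{i:u_i\in Y\}=\{1,2\}$ and $\{i:u_i\in Z\}=\{1,3\}$. These sets divide $V(G)-v$ into four regions, each joined to
$v$ by one edge. At most $3+3$ edges run between different regions, and each region meets at least three of them. So
$d$ equals $4$ on every region. As $Y$ is a union of two regions, $d(Y)$ is even, a contradiction.

Next we may assume that $f$ is an $A$-flow. Indeed, by (F1), steps with value $1$ lead from $f$ to a rounding of $f$
through values in $\{4,\dots,16\}$, and the values on $Q$ are unchanged.

Number the edges so that $e_1,e_2$ are on $Q$, and let $y_i$ be the value of $e_i$ away from $v$. Assume $y_1=4$; for
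$y_1=-4$ change all signs below. The three maps $f$ and $f\pm8\chi_Q$ are linked flows. On them $y_1$ takes the
values $4,-4,-8$, while $y_3$ and $y_4$ stay fixed. Call a pairing \emph{balanced} in a flow if the values $y_i$ in
each pair have sum $0$.
\begin{itemize}
\item If $y_2=-4$ in $f$, then $12|34$ is balanced in $f$. Also $y_3=-y_4$, so one of $-y_3,-y_4$ is $4$ or $-8$.
Hence $13|24$ or $14|23$ is balanced in one of the three flows.
\item If $y_2=4$ in $f$, then $\{y_3,y_4\}$ is $\{-4\}$ or $\{4,8\}$. Hence each of $13|24$ and $14|23$ is balanced in
one of the three flows.
\end{itemize}
So some admissible pairing is balanced in a flow linked to $f$. This flow induces a relaxed flow of $G'$, which is
linked in $G'$ to an $M$-valued circulation, by the minimality of $G$. Each step of $G'$ gives a multi-step of $G$
when both edges of a pair are given the value of their replacement. So $f$ is central.
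\end{proof}

\begin{lemma}[a subgraph with two spanning trees]\label{lem:trees}
Let $H$ be a subgraph of $G$ that has at least two vertices and is the union of two edge-disjoint spanning trees of
$H$. A relaxed flow $f$ whose values on $H$ are in $M$ is central.
\end{lemma}
\begin{proof}
The two trees form a partition of $E(H)$ into independent sets. So Proposition~\ref{prop:ladder}~(a), applied in $H$,
lets us assume that $H$ is the union of edge-disjoint spanning trees $F$ and $F'$ with $f=\pm5$ on $F$. Call a relaxed
flow \emph{good} if it is $\pm5$ on $F$.

In a good flow, any edge $e\in F'$ with a value in $\{\pm4,\pm5,\pm6\}$ can be \emph{turned}: direct the cycle in
$F+e$ so that $e$ has the value $4$, $5$ or $6$, and add $10$ along it. By \eqref{eq:turn}, the result is a linked good
flow. Outside $F$, only the value of $e$ has changed.

By minimality, the restriction of $f$ to the contraction $G/H$ is linked there to an $M$-valued circulation. We show
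that each step of this chain can be reproduced by linked good flows of $G$. If its cycle $Q$ is a cycle of $G$, there
is nothing to do. Otherwise $Q$ is a directed path of $G$ between two vertices of $H$. Let $P\subseteq F$ and
$P'\subseteq F'$ be the directed paths that complete $Q$ to cycles. Values on these paths are read in their
directions.

For a step with value $1$, turn the edges of $P'$ that have the value $16$, and then add $1$ along $Q\cup P'$.

For a step with value $8$, turn the edges of $P'$ that have the value $4$ or $5$. All values on $P'$ are now in
$\{6,\dots,16\}$. Add the circulation $\chi_P-\chi_{P'}$, then add $8$ along $Q\cup P$, and then add
$\chi_P-\chi_{P'}$ again. The values on $P$ follow the second or fourth sequence of \eqref{eq:turn}, and those on $P'$
decrease by $2$. So all these maps are relaxed flows, and the last one is good.

We arrive at a good flow with values in $M$ outside $H$. Turning the edges of $F'$ with value $\pm4$ makes all values
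lie in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $G$ have $n$ vertices, $n_4$ of them of degree $4$, and let $D$ be the set of edges at vertices of degree $4$.
Let $L(f)$ be the set of edges with value $\pm4$. Choose a non-central relaxed flow $f$ with $|L(f)\cap D|$ as large
as possible and, subject to this, with $|L(f)|$ as small as possible. Put $L=L(f)$.

By Nash-Williams' theorem \cite{NW}, a graph is a union of two forests if every non-empty vertex set $Y$ contains at
most $2(|Y|-1)$ of its edges. Suppose that some $Y$ with $|Y|\ge2$ contains at least $2(|Y|-1)$ edges of $G-L$, and
take $Y$ minimal. Then any $2(|Y|-1)$ of these edges form two disjoint spanning trees of $Y$, contrary to
Lemma~\ref{lem:trees}. So $G-L$ is a union of two forests.

In a partition $(W_1,W_2)$ for $G-L$, one part has full rank exactly when the other is a forest. So the optimal
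partitions are the partitions into two forests. By Proposition~\ref{prop:ladder}~(a), we may assume that $f$ fits such
a partition; this does not change $L$. Extend $W_1$ to a maximal forest $K$ of $G-L$, and let $F$ consist of the other
edges of $G-L$. Then $F\subseteq W_2$. Thus $F$ is a forest, $f=\pm5$ on $F$, and every edge of $F$ lies on a cycle of
$G-L$.

No edge $e\in F$ belongs to $D$. Otherwise a step with value $\pm1$ along a cycle of $G-L$ through $e$ would give $e$
the value $\pm4$ and increase $|L\cap D|$. Hence $|F|\le n-n_4$. Since $2|E|\ge5n-n_4$, we get
\begin{equation}\label{eq:count}
|L|+\tfrac12|F|=|E|-|K|-\tfrac12|F|\ge\tfrac12(5n-n_4)-(n-1)-\tfrac12(n-n_4)=n+1 .
\end{equation}

The sum modulo $2$ of the cycles in $K+e$, for $e\in F$, is a subgraph of $G-L$ that has even degrees and contains
$F$. An Eulerian orientation of it gives an integer circulation $\eta$ with $|\eta|\le1$ that is zero on $L$ and
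non-zero on $F$. Both $f+\eta$ and $f-\eta$ are relaxed flows linked to $f$, and each edge of $F$ has the value $\pm4$
in one of them. Choose the sign of $\eta$ so that $f+\eta$ is $\pm4$ on a set $F_1\subseteq F$ with $|F_1|\ge|F|/2$.

By \eqref{eq:count}, $L\cup F_1$ contains a cycle $Q$, and $Q$ meets $L$ because $F$ is a forest. By
Lemma~\ref{lem:four}, applied to $f+\eta$, the cycle $Q$ avoids $D$. Starting from $f+\eta$, make steps with values
$8,1,1$ along $Q$. The values on $Q$ run through $4,12,13,14$ or $16,4,5,6$. So $f$ is linked to $f+\eta+10\chi_Q$.

The map $f^*=f+10\chi_Q$ has the values $\pm6$ on $Q\cap L$ and $\pm5$ on $Q\cap F_1$, and it equals $f$ elsewhere. So
it is a relaxed flow, and the multi-step $-\eta$ shows that it too is linked to $f$. Now $L(f^*)$ is a proper subset
of $L$ with the same intersection with $D$. This contradicts the choice of $f$.
\end{proof}

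\section{Integer flows and the proofs of Theorems~\ref{thm:main} and~\ref{thm:all}}\label{sec:int}

This section lifts chains of $\Z_k$-flows to the integers and assembles the results. Part~(a) of the following lemma is
\cite[Proposition~7.7]{Goel}. The same argument gives part~(b), so we prove both.

\begin{lemma}[lifting]\label{lem:lift}
Let $k\ge4$.
\begin{itemize}
\item[(a)] If any two $\Z_k$-flows of $G$ are joined by steps with values $1$ and $2$, then $G$ is
$k$-flow-connected.
\item[(b)] If they are joined by steps with values $1$, $2$ and $4$, then any two $k$-flows are joined in
$\cF(G,k+2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Two integer circulations whose residues are the same $\Z_k$-flow differ by $k$ times an integer circulation. By (F1),
they are joined by steps with value $k$ that keep every value between its initial and final values. The residues do
not change, so no zero appears. It is therefore enough to lift each step $f\to f+t\chi_Q$ to some integer step in the
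allowed range.

Put $h=\lfloor t/2\rfloor$. By (F2), the circulation $f+h\chi_Q$ is the residue of an integer circulation $\varphi$
with $|\varphi|\le k-1$. Then $\varphi-h\chi_Q$ and $\varphi+(t-h)\chi_Q$ differ by a step, and their residues are $f$
and $f+t\chi_Q$. In particular none of their values is a multiple of $k$. For $t\le2$ their absolute values are at
most $k$, and hence at most $k-1$. For $t=4$ they are at most $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have no $3$-cut. We claim that for $k\ge4$ any two $\Z_k$-flows of $G$ are joined by steps with values $1$ and
$2$. For $k=5$ this is Theorem~\ref{thm:five}, as every non-zero element of $\Z_5$ is $\pm1$ or $\pm2$. For $k\ne5$,
Lemmas~\ref{lem:conn} and~\ref{lem:cuts} let us assume (S$_2$). Then $k=4$ is covered by the proof of
Theorem~\ref{thm:chain}, and $k\ge6$ by Theorem~\ref{thm:cyclic}.

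The claim gives (a) for cyclic groups, and with Lemma~\ref{lem:lift}~(a) it gives (b). The order of a non-cyclic group
is a product of $m\ge2$ primes. We may again assume (S$_2$), which implies (S$_m$), and apply
Theorem~\ref{thm:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For (a), Lemmas~\ref{lem:conn} and~\ref{lem:cuts} let us assume (S$_3$). If $|A|$ is a product of at least three
primes, as it is for $|A|=8$, use Theorem~\ref{thm:chain}. Any other abelian group of order at least $12$ is cyclic or
is $\Z_p^2$ with $p\ge5$. These groups are covered by Theorems~\ref{thm:cyclic} and~\ref{thm:square}.

For (b), Lemmas~\ref{lem:conn} and~\ref{lem:cuts} and Theorem~\ref{thm:cyclic} show that any two $\Z_k$-flows of any
graph are joined by steps with values $1$, $2$ and $4$. Now apply Lemma~\ref{lem:lift}~(b).
\end{proof}

\end{document}
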